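\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\exists}
\newcommand{\A}{\forall}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title{Local Normal Forms in Semiring Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizi\`ere, Gr\"adel and Naaf proved that first-order sentences have Gaifman normal forms over lattice semirings. They asked whether this extends to all fully idempotent semirings.

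We determine exactly which commutative semirings admit each of the two classical local normal forms. Gaifman normal forms exist for all sentences if, and only if, the semiring is a lattice semiring. In particular, the question has a negative answer. Our main result is that the local normal form of Schwentick and Barthelmann reaches much further. It exists for all formulae if, and only if, the semiring satisfies the identities $1+1=1$ and $s^{k+1}=s^k$ for some $k$. This gives a locality theorem for all fully idempotent semirings and all finite absorptive semirings. It also covers formulae with free variables, for which Gaifman's theorem fails even over lattices.
\end{abstract}

\section{Introduction}

In \emph{semiring semantics}, atomic facts carry values from a commutative semiring $(K,+,\cdot,0,1)$. Disjunctions and existential quantifiers are evaluated by sums, conjunctions and universal quantifiers by products. The approach comes from provenance analysis in databases \cite{GKT07} and was extended to full first-order logic in \cite{GT17}. Depending on $K$, the value of a sentence describes a cost, an access level, or the facts on which its truth depends. Since equivalent formulae must now agree in their values, classical normal form theorems may fail, and one would like to know which algebraic laws each of them needs. Questions of this kind have been studied, for instance, for Ehrenfeucht--Fra\"{\i}ss\'e games \cite{BGM24} and preservation theorems \cite{BDGP26}.

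This paper is about the normal forms that express the \emph{locality} of first-order logic. By Gaifman's theorem \cite{Gai82}, every sentence is a Boolean combination of basic local sentences, which assert that there are several elements, far from each other, with a common local property. Schwentick and Barthelmann \cite{SB99} showed that every formula can be written as $\E x_1\dots\E x_m\A y\,\lambda$, where all quantifiers in $\lambda$ range over a neighbourhood of $y$ of fixed radius.

The closest earlier work is that of Bizi\`ere, Gr\"adel and Naaf \cite{BGN23}. Their main theorem gives Gaifman normal forms for sentences over min-max semirings and, more generally, lattice semirings. They show that it fails for formulae with free variables, and for sentences over the tropical and the natural semiring. They conjecture that it fails over every infinite semiring with non-idempotent operations, and they leave open whether it holds over all \emph{fully idempotent} semirings, where both operations are idempotent. They also ask for weaker forms of locality over absorptive semirings. Later work on locality with many values concerns different logics. Carr \cite{Carr26} treats residuated lattices, where an implication is available, and proves versions of the lemma behind Gaifman's theorem. The Gaifman normal forms for weighted structures in \cite{BS21,BGLS26} are for logics whose formulae are two-valued.

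\medskip
We prove the following results. Unless stated otherwise, $K$ is an arbitrary commutative semiring.
\begin{enumerate}[label=(\arabic*)]
\item All sentences have Gaifman normal forms over $K$ if, and only if, $K$ is a lattice semiring.
\item For naturally ordered $K$, this remains true if basic local sentences are replaced by arbitrary sentences $\E\bar x\,\lambda$ and $\A\bar x\,\lambda$ with a local formula $\lambda$.
\item If $K$ satisfies $1+1=1$ and $s^{k+1}=s^k$ for some $k$ and all $s$, then every formula, with or without free variables, has a Schwentick--Barthelmann normal form over $K$.
\item No other semiring has this property, even for sentences.
\item Over the semirings in (3), every sentence has a Gaifman-style normal form with one additional quantifier, ranging over the complement of the chosen neighbourhoods.
\end{enumerate}

Result (1) answers the open question of \cite{BGN23} in the negative and confirms the conjectured failure for non-idempotent semirings, finite ones included. Its ``if'' direction is the theorem of \cite{BGN23}, and this is the only result that we use without proof. The negative parts (1), (2) and (4) are proved in Sect.~\ref{secCounter}. The centre of the paper is (3), proved in Sect.~\ref{secMain}. It applies to all fully idempotent semirings and all finite absorptive semirings, and we derive (5) from it in Sect.~\ref{secStrength}.

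\section{Semiring Semantics}

All semirings are commutative and satisfy $0\ne1$. A semiring $K$ is \emph{naturally ordered} if $s\le t:\Leftrightarrow\E r\,(s+r=t)$ is a partial order. It is a \emph{dioid} if $1+1=1$. Dioids are naturally ordered, both operations are monotone, and a finite sum is the supremum of its terms. In particular, repeating a term does not change a sum.

We call $K$ \emph{absorptive} if $1+s=1$ for all $s$. A \emph{lattice semiring} is a bounded distributive lattice with join as addition and meet as multiplication. These are exactly the absorptive semirings with $s^2=s$ for all $s$, since the two identities yield the absorption laws $s+st=s=s(s+t)$.

\begin{definition}[Aperiodic dioids]
For $k\ge1$, let $\D_k$ be the class of dioids in which $s^{k+1}=s^k$ holds for all $s$.
\end{definition}

Thus $\D_1$ consists of the fully idempotent semirings. Every finite absorptive semiring lies in some $\D_k$, because the powers of an element decrease. Examples are the finite {\L}ukasiewicz chains and the tropical semirings over $\N$ truncated at a maximal cost. The why-provenance semiring over a finite set of variables lies in some $\D_k$ because powers increase. The full tropical semiring and the Viterbi semiring lie in no $\D_k$.

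We work in the setting of \cite{BGN23}. Signatures are finite and relational, with positive arities, and formulae are in negation normal form. A \emph{$K$-interpretation} $\pi$ over a finite non-empty universe $A$ assigns a value in $K$ to each literal $R\bar a$ and $\neg R\bar a$. We always require that $\pi(\neg R\bar a)=1$ if $\pi(R\bar a)=0$, and $\pi(\neg R\bar a)=0$ otherwise. In the terminology of \cite{BGN23}, $\pi$ is model-defining and tracks only positive information. Equalities and inequalities take the values $0$ and $1$ according to their truth, and
\begin{align*}
\pi\ext{\phi\lor\theta}&=\pi\ext\phi+\pi\ext\theta,&
\pi\ext{\E x\,\phi(x)}&=\sum_{a\in A}\pi\ext{\phi(a)},\\
\pi\ext{\phi\land\theta}&=\pi\ext\phi\cdot\pi\ext\theta,&
\pi\ext{\A x\,\phi(x)}&=\prod_{a\in A}\pi\ext{\phi(a)}.
\end{align*}
We write $\top$ and $\bot$ for $x=x$ and $x\ne x$; these also serve as the empty conjunction and disjunction. Two formulae are \emph{$K$-equivalent} if their values agree in all $K$-interpretations under all assignments.

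In the \emph{Gaifman graph} of $\pi$, two distinct elements are adjacent if they occur together in an atom with non-zero value. We write $d(a,b)\in\N\cup\{\infty\}$ for the distance in this graph. The distance between tuples is the least distance between their entries, and $B_r(\bar a)=\{b:d(b,\bar a)\le r\}$. The same notation is used for sets.

\section{Local Normal Forms in Semiring Semantics}

As in \cite{BGN23}, locality is expressed by \emph{ball quantifiers} $\E y{\in}B_r(x)$ and $\A y{\in}B_r(x)$, which take the sum and the product over the ball.

\begin{definition}[Local formula]
A formula is \emph{local} if it is built from literals, including equalities and inequalities, by $\land$, $\lor$ and ball quantifiers. Passing repeatedly from a bound variable to the centre of its ball leads to a free variable, called its \emph{root}. The formula is \emph{$r$-local}, written $\phi^{(r)}$, if the radii along each such path add up to at most $r$.
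\end{definition}

The conditions $d(x,y)\le r$ and $d(x,y)>r$ are expressed by $\E x'{\in}B_r(x)\,(x'=y)$ and $\A x'{\in}B_r(x)\,(x'\ne y)$. A \emph{test} is a Boolean combination of such conditions and equalities. We write each test as a disjunction of mutually exclusive conjunctions, so that it is a local formula with values in $\{0,1\}$ in every semiring. For a test $\delta$, put
\[
\delta\to\phi\;\coloneqq\;\neg\delta\lor(\delta\land\phi).
\]
This has the value of $\phi$ if $\delta$ holds and the value $1$ otherwise. Quantification over a ball $B_r(\bar x)$ around a tuple is local as well: use tests to assign each element to the first ball $B_r(x_i)$ that contains it. The \emph{outside quantifier} $\A y{\notin}B_r(\bar x)\,\phi$ stands for $\A y\,(d(y,\bar x)>r\to\phi)$, with the balls in the test centred at $y$. Finally, the \emph{scattered quantifiers} $\E^{r\text{-sc}}(\bar y)\,\phi$ and $\A^{r\text{-sc}}(\bar y)\,\phi$ stand for $\E\bar y(\delta\land\phi)$ and $\A\bar y(\delta\to\phi)$, where $\delta$ says that $d(y_i,y_j)>2r$ for all $i\ne j$.

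\begin{definition}[Normal forms]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A sentence is in \emph{Gaifman normal form} if it is a positive Boolean combination of \emph{basic local sentences}
\[
\E^{r\text{-sc}}(y_1,\dots,y_m)\bigwedge_{i}\phi^{(r)}(y_i)
\quad\text{and}\quad
\A^{r\text{-sc}}(y_1,\dots,y_m)\bigvee_{i}\phi^{(r)}(y_i)\qquad(m\ge1).
\]
\item A sentence is \emph{alternation-free} if it is a positive Boolean combination of sentences $\E\bar x\,\lambda(\bar x)$ and $\A\bar x\,\lambda(\bar x)$ with $\lambda$ local.
\item A formula is in \emph{Schwentick--Barthelmann normal form}, or is an \emph{SB-formula}, if it has the form $\E x_1\dots\E x_m\A y\,\lambda(\bar z,\bar x,y)$, where $m\ge0$, $\lambda$ is local, and every bound variable of $\lambda$ has the root $y$.
\end{enumerate}
A formula \emph{has} one of these normal forms \emph{over $K$} if it is $K$-equivalent to a formula of that form and of the same signature.
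\end{definition}

Every Gaifman normal form is alternation-free. So is every variant that uses a different local formula for each $y_i$, as in \cite{GW04}.

\begin{theorem}[Bizi\`ere, Gr\"adel and Naaf {\cite[Sections 6 and 7]{BGN23}}]\label{thmBGN}
Every first-order sentence has a Gaifman normal form over every lattice semiring.
\end{theorem}

We can now state our two characterisations.

\begin{theorem}[Gaifman normal form]\label{thmA}
For every semiring $K$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $K$ is a lattice semiring.
\item Every sentence has a Gaifman normal form over $K$.
\item Every sentence over two unary predicates has a Gaifman normal form over $K$.
\end{enumerate}
If $K$ is naturally ordered, they are also equivalent to:
\begin{enumerate}[label=(\alph*),resume]
\item Every sentence is $K$-equivalent to an alternation-free sentence.
\end{enumerate}
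\end{theorem}

\begin{theorem}[Schwentick--Barthelmann normal form]\label{thmB}
For every semiring $K$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $K\in\D_k$ for some $k\ge1$.
\item Every formula has a Schwentick--Barthelmann normal form over $K$.
\item Every sentence over one unary predicate has a Schwentick--Barthelmann normal form over $K$.
\end{enumerate}
\end{theorem}

\section{Counterexamples Against Local Normal Forms}\label{secCounter}

All counterexamples use unary predicates $U$ and $W$ only. Balls are then singletons, so we may assume that local formulae are quantifier-free, and scattered tuples are just tuples of distinct elements. When $W$ is not needed, we interpret it as empty, so that its literals are constants.

\subsection{Semirings Without Idempotent Addition}

\begin{proposition}\label{propAdd}
Suppose that $1+1\ne1$ in $K$. Then some sentence over $\{U\}$ has neither a Gaifman nor a Schwentick--Barthelmann normal form over $K$. If $K$ is naturally ordered, the sentence can be chosen so that it is also not $K$-equivalent to any alternation-free sentence.
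\end{proposition}

\begin{proof}
Let $K_0$ be the subsemiring generated by $1$. Either $K_0\cong\N$, or there are $i\ge0$ and $\ell\ge1$ such that $K_0$ arises from $\N$ by identifying the numbers $\ge i$ that are congruent modulo $\ell$. If $\ell\ge2$, then $K_0$ maps homomorphically onto $\Z_p$ for a prime $p\mid\ell$. If $\ell=1$, then $i\ge2$, since $0\ne1\ne1+1$. In this case, and if $K_0\cong\N$, it maps onto the semiring $\N_2=\{0,1,2\}$ obtained by identifying all numbers $\ge2$. For naturally ordered $K$ we cannot have $\ell\ge2$, because $i\cdot1\le(i+1)\cdot1\le(i+\ell)\cdot1=i\cdot1$.

Let $\sigma_{u,v}$ be the interpretation with $u$ elements of $U$-value $1$ and $v$ elements of $U$-value $0$. Homomorphisms commute with evaluation. Hence $K$-equivalent sentences agree on every $\sigma_{u,v}$ when evaluated in a homomorphic image of $K_0$.

\smallskip\emph{Case 1: evaluation in $\N_2$.}
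The sentence
\[
\psi=\A x\big(\neg Ux\lor(Ux\land\E y\,(y\ne x\land Uy))\big)
\]
has value $1$ in $\sigma_{2,2}$ and value $0$ in $\sigma_{1,2}$. Let $\eta$ be a positive Boolean combination of sentences $\E\bar x\,\theta$, with $\bar x$ non-empty and $\theta$ arbitrary, and sentences $\A\bar x\,\lambda$ with $\lambda$ quantifier-free. This covers all three normal forms. We claim that $\sigma_{2,2}\ext\eta=1$ implies $\sigma_{1,2}\ext\eta\ne0$, so $\eta$ is not equivalent to $\psi$.

In $\N_2$, a sum is $1$ only if some term is $1$, and a product is $1$ only if all factors are $1$. Sums with a non-zero term and products of non-zero factors are non-zero. It thus suffices to check the two kinds of building blocks. The interpretation $\sigma_{2,2}$ has an automorphism of order two without fixed points. It pairs up the tuples, so $\E\bar x\,\theta$ has value $0$ or $2$. If $\A\bar x\,\lambda$ has value $1$, then so have all instances of $\lambda$, and this is inherited by the subinterpretation $\sigma_{1,2}$.

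\smallskip\emph{Case 2: evaluation in $\Z_p$.}
Let $q=p(p-1)$. Let $\psi=\A x_0\dots\A x_q\,\chi$, where $\chi$ is a disjunction of mutually exclusive conjunctions of literals saying that $x_0,\dots,x_q$ are not $q+1$ distinct elements of $U$. Then $\psi$ has value $1$ in $\sigma_{q,v}$ and value $0$ in $\sigma_{2q,v}$.

Given a sentence in Gaifman or Schwentick--Barthelmann normal form, let $v$ be a multiple of $q$ that exceeds its number of variables. We show that each of its building blocks has the same value in $\sigma_{u,v}$ for $u=q$ and $u=2q$. A cyclic group of order $p$ acts freely on $\sigma_{u,v}$ by automorphisms, so every sentence starting with an existential quantifier has value $0$.

The remaining building blocks have the form $\A^{r\text{-sc}}(y_1,\dots,y_m)\bigvee_i\phi(y_i)$; an SB-sentence without existential quantifiers is the case $m=1$. Let $a$ and $b$ be the values of $\phi$ inside and outside $U$, which do not depend on $u$. The value of the sentence is
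\[
\prod_{j=0}^{\min(m,u)}\big(ja+(m-j)b\big)^{N_j},
\]
where $N_j>0$ counts the $m$-tuples of distinct elements with exactly $j$ entries in $U$. Each $N_j$ is divisible by $u$ or by $v$, and hence by $p-1$. So the product is $0$ if one of its bases vanishes, and $1$ otherwise. The base depends only on $j$ modulo $p$, and $q\ge p$. The set of bases is therefore the same for $u=q$ and $u=2q$.
\end{proof}

\subsection{Dioids Without Absorption}

The next sentence has a winning strategy that avoids one particular atom. An alternation-free sentence cannot avoid that atom and still inspect all the others.

\begin{proposition}\label{propAbs}
If $K$ is a dioid that is not absorptive, then
\[
\psi=\E x\big(\neg Wx\land\A y\,(y\ne x\to Uy)\big)
\]
is not $K$-equivalent to an alternation-free sentence.
\end{proposition}

\begin{proof}
Choose $s$ with $a\coloneqq1+s\ne1$. Then $0<1<a\le a^2\le\cdots$, and these elements form a subsemiring. In it, sums are maxima, products of non-zero elements are non-zero, and a product is $1$ only if all its factors are $1$.

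Let $\eta$ be alternation-free and let $n$ exceed its number of variables. On the universe $\{c,b_1,\dots,b_n\}$, define $\pi$ by
\[
\pi(Wc)=0,\qquad\pi(Uc)=a,\qquad\pi(Wb_i)=a,\qquad\pi(Ub_i)=1.
\]
Obtain $\pi'$ from $\pi$ by setting $\pi'(Ub_1)=0$. Then $\pi\ext\psi=1$ and $\pi'\ext\psi=0$. We show that $\pi\ext\eta=1$ implies $\pi'\ext\eta\ne0$. By the properties of the subsemiring, it suffices to treat $\eta=\E\bar x\,\lambda$ and $\eta=\A\bar x\,\lambda$ with quantifier-free $\lambda$.

If $\pi\ext{\E\bar x\,\lambda}=1$, then $\lambda$ has value $1$ at some tuple. After permuting the $b_i$, this tuple avoids $b_1$, and so it has the same value in $\pi'$.

If $\pi\ext{\A\bar x\,\lambda}=1$, then $\lambda$ has value $1$ in $\pi$ at every tuple. Take any tuple $\bar e$, and a tuple $\bar e'$ with the same equalities whose entries lie among the $b_i$. By distributivity, $\lambda$ is a disjunction of conjunctions of literals, and one of these conjunctions $\mu$ has value $1$ at $\bar e'$. All literals of $\mu$ then have value $1$ at $\bar e'$, so they are equalities, inequalities or atoms $Ux_i$.

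Suppose that $Ux_i$ occurs in $\mu$. Replace the element $e'_i$ by $c$ throughout $\bar e'$. At the resulting tuple, $\mu$ and hence $\lambda$ have value at least $a$ in $\pi$, a contradiction. So $\mu$ consists of equalities and inequalities only, and $\pi'\ext{\lambda(\bar e)}\ge\pi'\ext{\mu(\bar e)}=1$. As $\bar e$ was arbitrary, $\pi'\ext{\A\bar x\,\lambda}\ne0$.
\end{proof}

The chain $0<1<a$ with maximum as addition and $a\cdot a=a$ is a fully idempotent semiring that is not absorptive. So the question of \cite{BGN23} has a negative answer already for three elements.

\subsection{Absorptive Semirings Without Idempotent Multiplication}

Here we use a variant of the sentence that \cite{BGN23} employs for the tropical semiring. Their argument compares growth rates. We use a symmetry argument, which also works in finite semirings.

\begin{proposition}\label{propMult}
If $K$ is absorptive and $h^2\ne h$ for some $h\in K$, then $\psi=\E x\A y\,(y\ne x\to Uy)$ is not $K$-equivalent to an alternation-free sentence.
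\end{proposition}

\begin{proof}
We have $1>h>h^2\ge h^3\ge\cdots$. Hence $L=\{0,1\}\cup\{h^j:j\ge2\}$ is a subsemiring that does not contain $h$. Let $\pi$ have two elements $c,c'$ of $U$-value $h$ and $n\ge1$ elements of $U$-value $1$. Then $\pi\ext\psi=h+h^2=h$. It suffices to show that $\E\bar x\,\lambda$ and $\A\bar x\,\lambda$ take values in $L$ whenever $\lambda$ is quantifier-free and $n\ge|\bar x|$.

At tuples that avoid $c$ and $c'$, the value of $\lambda$ is $0$ or $1$. For every tuple there is one with the same equalities that avoids $c$ and $c'$. By monotonicity, $\lambda$ has at least the same value there. So $\pi\ext{\E\bar x\,\lambda}\in\{0,1\}$.

The transposition of $c$ and $c'$ is an automorphism, and it pairs up the tuples that contain $c$ or $c'$. Hence $\pi\ext{\A\bar x\,\lambda}$ is $0$ or the square of a power of $h$, and thus lies in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
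By Theorem~\ref{thmBGN}, (a) implies (b), which implies (c) and (d). Assume (c), or assume that $K$ is naturally ordered and satisfies (d). Then $K$ is a dioid by Proposition~\ref{propAdd}, absorptive by Proposition~\ref{propAbs}, and multiplicatively idempotent by Proposition~\ref{propMult}. So it is a lattice semiring.
\end{proof}

\subsection{Dioids Without Aperiodicity}

Two nested product quantifiers produce quadratic exponents. This is a familiar obstruction in weighted logics \cite{DG07}. We use it to extract an identity that holds throughout $K$.

\begin{proposition}\label{propAper}
Let $K$ be a dioid. If $\A x\A y\,Ux$ has a Schwentick--Barthelmann normal form over $K$, then $K\in\D_k$ for some $k$.
\end{proposition}

\begin{proof}
Let $\E x_1\dots\E x_m\A y\,\lambda$ be the normal form, with $\lambda$ quantifier-free. For $s\ne0$ and $u,v>m$, take $u$ \emph{left} elements of $U$-value $s$ and $v$ \emph{right} elements of $U$-value $1$. The \emph{pattern} of a tuple records its equalities and which entries are left. The value of $\lambda$ at a tuple is a polynomial in $s$, with coefficients in $\{0,1\}$, that depends only on the pattern. Grouping the $m$-tuples by their patterns $e$, we obtain
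\begin{equation}\label{eqPattern}
s^{u(u+v)}=\sum_e f_e(s)\,g_e(s)^{u-u_e}\,h_e(s)^{v-v_e}.
\end{equation}
Here $u_e$ and $v_e$ count the distinct left and right entries in $e$, and the polynomials $f_e,g_e,h_e$ do not depend on $s,u,v$.

For $u=v=n$, the degree of the right-hand side is at most linear in $n$. Fix $n$ so that this degree is below $N=2n^2$. Then $s^N$ is a sum of powers $s^j$ with $j<N$, and by induction so is every power of $s$. Hence $s$ has at most $2^N$ distinct powers. With $i=2^N$ and $q=(2^N)!$, we get $s^{i+q}=s^i$ for all $s\in K$.

It follows that $s^l\le s^{l'}$ implies $s^l=s^{l'}$ whenever $l,l'\ge i$. Indeed, choose $t\ge0$ with $l+t\equiv l'\pmod q$. Then $s^l\le s^{l'}=s^{l+t}\le s^{l+2t}\le\dots\le s^{l+qt}=s^l$.

Setting $s=1$ in \eqref{eqPattern} shows that for some $e$, none of $f_e,g_e,h_e$ is the zero polynomial. Choose one monomial from each of them. This gives an affine function $L(u,v)$, independent of $s$, such that $s^{L(u,v)}\le s^{Q(u,v)}$ for $Q(u,v)=u(u+v)$ and all $u,v>m$. By the previous paragraph,
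\begin{equation}\label{eqLQ}
s^{i+L(u,v)}=s^{i+Q(u,v)}.
\end{equation}
Fix $u,v>m$ and observe that
\begin{align*}
L(u,v)+L(u+1,v+1)&=L(u+1,v)+L(u,v+1),\\
Q(u,v)+Q(u+1,v+1)&=Q(u+1,v)+Q(u,v+1)+1.
\end{align*}
Multiplying the corresponding instances of \eqref{eqLQ} gives $s^{k+1}=s^k$ for $k=2i+Q(u+1,v)+Q(u,v+1)$. This $k$ does not depend on $s$, and the identity is trivial for $s=0$.
\end{proof}

Propositions~\ref{propAdd} and~\ref{propAper} prove that (c) implies (a) in Theorem~\ref{thmB}. Since (b) trivially implies (c), it remains to construct the normal forms.

\section{A Locality Theorem for Aperiodic Dioids}\label{secMain}

Fix $k\ge1$. In this section, $K$ ranges over $\D_k$, and $\equiv$ and the word \emph{equivalent} refer to $K$-equivalence for all $K\in\D_k$. When an interpretation $\pi$ over $A$ is fixed, we write $\ext\phi$ for $\pi\ext\phi$.

\begin{theorem}\label{thmMain}
From a first-order formula and $k$, one can compute an equivalent SB-formula.
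\end{theorem}

The classical proof \cite{SB99} builds on Gaifman's theorem, which is false here. The quantifier elimination of \cite{BGN23} is not available either. It relies on the duality of the two operations and on sums being attained at a single witness, whereas in a dioid all witnesses may contribute to a sum. We replace these properties by one observation: \emph{once a factor is present $k$ times, further copies of it can be added or removed freely}. We apply it both to values of formulae and to sums over sets of witnesses.

\subsection{Toolbox}

\paragraph{Closure properties.}
By distributivity and idempotence of addition, existential quantifiers can be pulled out of conjunctions, disjunctions and the conclusion of $\delta\to\phi$. A vacuous existential quantifier changes nothing, so we may always assume that a given tuple of variables is non-empty.

\begin{lemma}\label{lemClosure}
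Up to equivalence, SB-formulae are closed under $\E$, $\land$ and $\lor$.
\end{lemma}

\begin{proof}
Closure under $\E$ is trivial. Take $\E\bar x\A y\,\lambda$ and $\E\bar x'\A y\,\lambda'$ with disjoint tuples $\bar x,\bar x'$. Their conjunction is equivalent to $\E\bar x\E\bar x'\A y\,(\lambda\land\lambda')$. Their disjunction is equivalent to
\begin{align*}
\E v_1\E v_2\E v_3\E\bar x\E\bar x'\A y\,\big(&(v_1\ne v_2\land\lambda)\lor(v_1=v_2\land v_2\ne v_3\land\lambda')\\
&\lor(v_1=v_2\land v_2=v_3\land y=v_1\land(\lambda\lor\lambda'))\big).
\end{align*}
If $|A|\ge2$, the three cases for $\bar v$ contribute the value of the first formula, the value of the second, and $0$. If $|A|=1$, only the third case occurs, and it gives the required sum.
\end{proof}

\paragraph{Products of sums.}
The next identity takes the place of the dual distributive law. For a finite set $J$ and $c\in\{0,\dots,k\}^J$, let
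\[
N_c=\{(j,l):j\in J,\ 1\le l\le c_j\},\qquad J_c=\{j\in J:c_j=k\}.
\]

\begin{lemma}[Expansion]\label{lemExp}
Let $D$ be a finite set and let $a_j(y),b_j\in K$ for $j\in J$ and $y\in D$. Then
\[
\prod_{y\in D}\sum_{j\in J}a_j(y)\,b_j
=\sum_{c}\ \prod_{j\in J}b_j^{c_j}\cdot\sum_{\bar y}\Big(\prod_{(j,l)\in N_c}a_j(y_{jl})\cdot\prod_{y\in D\setminus\bar y}\ \sum_{j\in J_c}a_j(y)\Big),
\]
where $c$ ranges over $\{0,\dots,k\}^J$ and $\bar y=(y_{jl})_{(j,l)\in N_c}$ over the tuples of distinct elements of $D$.
\end{lemma}

\begin{proof}
The left-hand side is the sum, over all $f\colon D\to J$, of
\[
\prod_{y}a_{f(y)}(y)\cdot\prod_j b_j^{\min(k,|f^{-1}(j)|)}.
\]
A term of the expanded right-hand side is given by $c$, $\bar y$ and an index in $J_c$ for each remaining $y$. These data define a function $f$ with $c_j=\min(k,|f^{-1}(j)|)$, and the term equals the one displayed. Every $f$ arises at least once, and repetitions do not matter.
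\end{proof}

\paragraph{Locality.}
The following decomposition in the style of Feferman and Vaught extends the Separation Lemma of \cite{BGN23} from min-max semirings to $\D_k$. For decompositions of weighted formulae over disjoint unions, see Droste and Paul \cite{DP18}.

\begin{lemma}[Separation]\label{lemSep}
Let $\lambda(\bar u^1,\dots,\bar u^n)$ be local, where the $\bar u^i$ are disjoint non-empty tuples. There are $\rho\in\N$, a finite set $J$ and local formulae $\alpha_{j,i}(\bar u^i)$ such that, in every $K$-interpretation,
\[
\ext{\lambda(\bar a^1,\dots,\bar a^n)}=\sum_{j\in J}\prod_{i=1}^n\ext{\alpha_{j,i}(\bar a^i)}
\]
whenever $d(\bar a^i,\bar a^{i'})>\rho$ for all $i\ne i'$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. A literal whose variables lie in one tuple is already of the required form. A literal with variables from two tuples is constant once $\rho\ge1$: it has value $0$ if it is an atom or an equality, and value $1$ otherwise. For $\land$ and $\lor$, take the larger $\rho$ and use distributivity.

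Let $\lambda=Qy{\in}B_r(u)\,\lambda'$ with $Q\in\{\E,\A\}$ and, say, $u$ in $\bar u^1$. Apply the induction hypothesis to $\lambda'$ with $y$ added to $\bar u^1$, obtaining $\rho'$ and formulae $\alpha_{j,i}$. Put $\rho=\rho'+r$, so that the decomposition of $\lambda'$ holds for all $y$ in the ball. If $Q=\E$, move the quantifier to $\alpha_{j,1}$.

If $Q=\A$, apply Lemma~\ref{lemExp} with the ball as $D$, the value of $\alpha_{j,1}$ as $a_j(y)$, and the product of the values of the $\alpha_{j,i}$ with $i\ge2$ as $b_j$. For each $c$, the factor $\prod_jb_j^{c_j}$ is a product of values of local formulae in the single tuples $\bar u^2,\dots,\bar u^n$. The sum over $\bar y$ is the value of
\[
\E\bar y{\in}B_r(u)\Big(\mathrm{distinct}(\bar y)\land\bigwedge_{(j,l)\in N_c}\alpha_{j,1}(\bar u^1,y_{jl})\land\A y{\in}B_r(u)\big(y\notin\bar y\to\bigvee_{j\in J_c}\alpha_{j,1}(\bar u^1,y)\big)\Big),
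\]
which is a local formula in $\bar u^1$.
\end{proof}

We also borrow the clustering of tuples from \cite{BGN23}. Let $r\ge1$, let $P$ be a partition of the positions of an $m$-tuple into $n$ blocks, and put $R_P=5^{m-n}r$. The first entry of each block is its \emph{representative}. The test $\mathrm{conf}_P$ says that each entry has distance at most $R_P-r$ from its representative, and that the representatives of different blocks have distance greater than $4R_P$.

\begin{lemma}[Clustering]\label{lemClust}
Let $\alpha(\bar u)$ be local. For all sufficiently large $r$, there are $r$-local formulae $\alpha_{P,j,i}(\bar u^i)$, where $\bar u^i$ is the $i$-th block of $P$, such that
\[
\alpha(\bar u)\equiv\bigvee_P\bigvee_j\Big(\mathrm{conf}_P(\bar u)\land\bigwedge_i\alpha_{P,j,i}(\bar u^i)\Big).
\]
\end{lemma}

\begin{proof}
Every tuple satisfies some $\mathrm{conf}_P$. To see this, start with singleton blocks, and merge two blocks as long as their representatives have distance at most $4R_P$. A merge replaces $R_P$ by $5R_P$, and each entry is then within $4R_P+R_P-r$ of its new representative.

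Apply Lemma~\ref{lemSep} to each partition $P$, and let $r$ exceed all resulting thresholds $\rho$ and the radii of all resulting formulae. Under $\mathrm{conf}_P$, different blocks have distance greater than $2r$, so the decomposition for $P$ applies. It does not matter that a tuple may satisfy several of the tests.
\end{proof}

\subsection{Proof of the Normal Form Theorem}

We show that the following formulae are equivalent to SB-formulae, where $\lambda$ denotes an arbitrary local formula:
\begin{enumerate}[label=(\arabic*)]
\item local formulae $\lambda(\bar u)$;
\item formulae $\E\bar x\A y\,\lambda(\bar w,\bar x,y)$;
\item formulae $\A z\E\bar x\,\lambda(\bar w,z,\bar x)$;
\item formulae $\A z\,\Phi(\bar w,z)$, where $\Phi$ is an SB-formula.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Use induction on the formula. Literals are covered by step (1), the operations $\land$, $\lor$ and $\E$ by Lemma~\ref{lemClosure}, and $\A$ by step (4). All constructions are effective and depend on $K$ only through $k$.
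\end{proof}

\subsection{Local Formulae and $\E^*\A$-Formulae}

\begin{lemma}[Step (1)]\label{lemStep1}
Every local formula is equivalent to an SB-formula.
\end{lemma}

\begin{proof}
Suppose first that all bound variables of a local formula $\gamma$ have the same root $u$. Let $\gamma'$ result from $\gamma$ by replacing $u$ with a fresh variable $y$. Then $\gamma\equiv\A y\,(y=u\to\gamma')$, which is an SB-formula.

For a general local formula, apply Lemma~\ref{lemClust}. Let $u$ be the representative of the block $\bar u^i$. In the presence of $\mathrm{conf}_P$, we may replace $\alpha_{P,j,i}(\bar u^i)$ by
\[
\E\bar v{\in}B_{R_P}(u)\,\big(\bar v=\bar u^i\land\alpha_{P,j,i}(\bar v)\big).
\]
This formula falls under the first case, and so does each distance condition in $\mathrm{conf}_P$. Now use Lemma~\ref{lemClosure}.
\end{proof}

A \emph{split formula} of radius $\rho$ has the form
\[
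\E\bar x\big(\alpha(\bar w,\bar x)\land\A y{\notin}B_\rho(\bar w\bar x)\,\beta(y)\big),
\]
where $\alpha$ and $\beta$ are local and $\beta$ has no free variable other than $y$. The second conjunct is an SB-formula. By Lemmas~\ref{lemClosure} and~\ref{lemStep1}, every disjunction of split formulae is therefore equivalent to an SB-formula.

\begin{proposition}[Step (2)]\label{propStep2}
If $\lambda$ is local, then $\E\bar x\A y\,\lambda(\bar w,\bar x,y)$ is equivalent to a disjunction of split formulae of a common radius, and hence to an SB-formula.
\end{proposition}

\begin{proof}
Put $\bar u=\bar w\bar x$. By Lemma~\ref{lemSep}, there are $\rho$ and local formulae $\alpha_j(\bar u)$, $\beta_j(y)$ for $j\in J$ such that $\lambda$ agrees with $\bigvee_j(\alpha_j(\bar u)\land\beta_j(y))$ whenever $y\notin B_\rho(\bar u)$. Apply Lemma~\ref{lemExp} to the product over $D=A\setminus B_\rho(\bar u)$, with the $\beta_j$ as $a_j$ and the $\alpha_j$ as $b_j$. Writing $\beta^c=\bigvee_{j\in J_c}\beta_j$, we obtain
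\[
\A y\,\lambda(\bar u,y)\equiv\bigvee_c\E\bar y\big(\gamma_c(\bar u,\bar y)\land\A y{\notin}B_\rho(\bar u\bar y)\,\beta^c(y)\big).
\]
Here $\gamma_c$ is the conjunction of the following local formulae:
\begin{itemize}
\item $\A y{\in}B_\rho(\bar u)\,\lambda(\bar u,y)$;
\item the test that the $y_{jl}$ are distinct and lie outside $B_\rho(\bar u)$;
\item $\alpha_j(\bar u)\land\beta_j(y_{jl})$, for each $(j,l)\in N_c$;
\item $\A y{\in}B_\rho(\bar u\bar y)\big((d(y,\bar u)>\rho\land y\notin\bar y)\to\beta^c(y)\big)$.
\end{itemize}
The last item and the outside quantifier together give the product over $D\setminus\bar y$. It remains to distribute $\E\bar x$ over the disjunction.
\end{proof}

\subsection{$\A\E^*$-Formulae}

This is the main step. In $\A z\E x\,\lambda$, the witnesses for different $z$ may be spread over the whole universe, and each of them may affect the value. We show that it is enough to consider witnesses near the free variables of the existential subformula or near a bounded number of extra points, provided that we sum over all choices of these points.

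\begin{lemma}\label{lemCore}
Let $m,\rho\in\N$ and $p_0=(2m+1)(m+2)k$. Fix a $K$-interpretation over $A$ and a function $\beta\colon A\to K$. Let $T$ be a finite set and, for $t\in T$, let $F_t=B_\rho(\bar a_t)$ with $\bar a_t\in A^m$. Then
\[
\prod_{t\in T}\ \sum_{b\in A\setminus F_t}\beta(b)\ \le\ \sum_{\substack{V\subseteq A\\|V|\le p_0}}\ \prod_{t\in T}\ \sum_{b\in B_{2\rho}(V)\setminus F_t}\beta(b).
\]
\end{lemma}

\begin{proof}
Sums are suprema. So it suffices to bound $\prod_t\beta(f(t))$ by the right-hand side, for each $f\colon T\to A$ with $f(t)\notin F_t$ for all $t$. Choose an inclusion-maximal set $T^*\subseteq T$ such that $d(f(t),f(t'))>2\rho$ for all distinct $t,t'\in T^*$. By maximality, $f(T)\subseteq B_{2\rho}(f(T^*))$. If $|T^*|\le p_0$, we take $V=f(T^*)$ and are done. Assume that $|T^*|>p_0$.

\smallskip\emph{Choosing pools of witnesses.}
A ball of radius $\rho$ contains at most one point of $f(T^*)$, so each $F_t$ with $t\in T$ contains at most $m$ such points. Draw an arc from $t$ to $t'$ in $T^*$ if $f(t')\in F_t$. This digraph has no loops, and its out-degrees are at most $m$. Every non-empty induced subgraph of the underlying undirected graph thus has a vertex of degree at most $2m$. A greedy choice gives an independent set of size at least $|T^*|/(2m+1)\ge(m+2)k$. Within it, choose disjoint sets $T_0,\dots,T_{m+1}$ of size $k$. Then
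\begin{equation}\label{eqPool}
f(t')\notin F_t\qquad\text{for all }i\text{ and all }t,t'\in T_i.
\end{equation}
The $m+1$ \emph{pools} $f(T_1),\dots,f(T_{m+1})$ are disjoint subsets of $f(T^*)$. Hence for each $t\in T$ there is an index $i(t)\in\{1,\dots,m+1\}$ with $f(T_{i(t)})\cap F_t=\emptyset$. By \eqref{eqPool}, we may take $i(t)=i$ for $t\in T_i$ and $i\ge1$. Put $S_i=\sum_{b\in f(T_i)}\beta(b)$.

\smallskip\emph{Redistributing the witnesses.}
Let $X=A\setminus\bigcup_{t\in T_0}F_t$ and $S=\sum_{b\in X}\beta(b)$. Partition $T$ into
\[
T_{\rm pool}=T_1\cup\dots\cup T_{m+1},\qquad
T_{\rm far}=\{t\notin T_{\rm pool}:f(t)\in X\},\qquad
T_{\rm near}=T\setminus(T_{\rm pool}\cup T_{\rm far}).
\]
By \eqref{eqPool}, $T_0\subseteq T_{\rm far}$. In particular $|T_{\rm far}|\ge k$, and so
\begin{equation}\label{eqFar}
\prod_{t\in T_{\rm far}}\beta(f(t))\le S^{|T_{\rm far}|}=S^k=\sum_{g\colon T_0\to X}\ \prod_{t\in T_0}\beta(g(t)).
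\end{equation}
Thus the $k$ indices in $T_0$ can account for all far witnesses. The other indices in $T_{\rm far}$ are sent to the pools. With $T'=T_{\rm pool}\cup(T_{\rm far}\setminus T_0)$, we have
\begin{equation}\label{eqAbsorb}
\prod_{t\in T_{\rm pool}}\beta(f(t))\le\prod_{i=1}^{m+1}S_i^k=\prod_{t\in T'}S_{i(t)},
\end{equation}
because each $S_i$ occurs at least $k$ times in the last product. By \eqref{eqFar} and \eqref{eqAbsorb},
\[
\prod_{t\in T}\beta(f(t))\le\sum_{g\colon T_0\to X}\Big(\prod_{t\in T_{\rm near}}\beta(f(t))\cdot\prod_{t\in T_0}\beta(g(t))\cdot\prod_{t\in T'}S_{i(t)}\Big).
\]

Fix $g$. Let $V$ consist of the entries of the tuples $\bar a_t$ for $t\in T_0$, the points of $g(T_0)$, and the pools. Then $|V|\le km+k+k(m+1)\le p_0$. The summand for $g$ has exactly one factor for each $t\in T$. This factor is a sum of values $\beta(b)$ with $b\in B_{2\rho}(V)\setminus F_t$:
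\begin{itemize}
\item for $t\in T_{\rm near}$, we have $f(t)\notin F_t$ and $f(t)\in A\setminus X\subseteq B_\rho(V)$;
\item for $t\in T_0$, we have $g(t)\in V\cap X$, and $X$ is disjoint from $F_t$;
\item for $t\in T'$, the pool $f(T_{i(t)})$ is contained in $V$ and disjoint from $F_t$.
\end{itemize}
The summand for $g$ is therefore bounded by the summand for $V$ in the statement.
\end{proof}

\begin{lemma}[Witnesses]\label{lemWit}
For every local formula $\lambda(\bar u,x)$ there are $p,R\in\N$ such that, in every $K$-interpretation and for every finite family $(\bar a_t)_{t\in T}$ of values for $\bar u$,
\[
\prod_{t\in T}\ext{\E x\,\lambda(\bar a_t,x)}=\sum_{\bar v\in A^p}\ \prod_{t\in T}\ext{\E x{\in}B_R(\bar a_t\bar v)\,\lambda(\bar a_t,x)}.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ holds by monotonicity, for all $p$ and $R$. For the converse, apply Lemma~\ref{lemSep} to obtain $\rho$ and formulae $\alpha_j(\bar u)$, $\beta_j(x)$ for $j\in J$. Let $F_t=B_\rho(\bar a_t)$ and $n_t=\sum_{b\in F_t}\ext{\lambda(\bar a_t,b)}$. For $Y\subseteq A$, put
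\[
H_t(Y)\coloneqq\sum_{b\in F_t\cup Y}\ext{\lambda(\bar a_t,b)}=n_t+\sum_{j\in J}\ext{\alpha_j(\bar a_t)}\sum_{b\in Y\setminus F_t}\ext{\beta_j(b)}.
\]
The left-hand side of the claim is $\prod_tH_t(A)$. It is the sum, over all decompositions of $T$ into possibly empty disjoint sets $T_*$ and $T_j$ for $j\in J$, of the terms
\[
\prod_{t\in T_*}n_t\cdot\prod_{j\in J}\Big(\prod_{t\in T_j}\ext{\alpha_j(\bar a_t)}\cdot\prod_{t\in T_j}\sum_{b\in A\setminus F_t}\ext{\beta_j(b)}\Big).
\]
Apply Lemma~\ref{lemCore}, with $m=|\bar u|$, to the last product for each $j$. The term is then bounded by a sum, over families of sets $V_j$ of size at most $p_0$, of the same term with $b$ restricted to $B_{2\rho}(V_j)\setminus F_t$. Each of these summands is at most $\prod_tH_t(B_{2\rho}(V))$ for $V=\bigcup_jV_j$. So we can take $p=|J|\,p_0$ and $R=2\rho$.
\end{proof}

\begin{proposition}[Step (3)]\label{propStep3}
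If $\lambda$ is local, then $\A z\E x_1\dots\E x_n\,\lambda(\bar w,z,\bar x)$ is equivalent to an SB-formula.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\bar w$ and $\lambda$. The case $n=0$ is covered by step (2). For $n\ge1$, write $\bar x=\bar x'x_n$. Take $p$ and $R$ from Lemma~\ref{lemWit} for $\bar u=\bar wz\bar x'$, and define the local formula
\[
\lambda'(\bar w,\bar v,z,\bar x')=\E x_n{\in}B_R(\bar wz\bar x'\bar v)\,\lambda(\bar w,z,\bar x',x_n).
\]
Fix an interpretation and values for $\bar w$. With $f$ ranging over all functions $A\to A^{n-1}$, distributivity and Lemma~\ref{lemWit} give
\begin{align*}
\ext{\A z\E\bar x\,\lambda}
&=\sum_f\prod_{a\in A}\ext{\E x_n\,\lambda(\bar w,a,f(a),x_n)}\\
&=\sum_f\sum_{\bar v\in A^p}\prod_{a\in A}\ext{\lambda'(\bar w,\bar v,a,f(a))}
=\ext{\E\bar v\A z\E\bar x'\,\lambda'}.
\end{align*}
Now apply the induction hypothesis to $\A z\E\bar x'\,\lambda'$, with free variables $\bar w\bar v$.
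\end{proof}

\subsection{Eliminating the Inner Universal Quantifier}

It remains to handle a universal quantifier in front of an outside quantifier. The idea is to name $k$ instances of the outside quantifier. Their product already contains every distant factor $k$ times, so all other instances can be made local.

\begin{proposition}[Step (4)]
If $\Phi(\bar w,z)$ is an SB-formula, then $\A z\,\Phi$ is equivalent to an SB-formula.
\end{proposition}

\begin{proof}
By step (2), $\Phi\equiv\bigvee_{j\in J}\Phi_j$ with split formulae
\[
\Phi_j(\bar w,z)=\E\bar x_j\,\theta_j(\bar w,z,\bar x_j),\qquad
\theta_j=\alpha_j(\bar w,z,\bar x_j)\land\A y{\notin}B_\rho(\bar wz\bar x_j)\,\beta_j(y).
\]
Apply Lemma~\ref{lemExp} with $D=A$, the $\Phi_j$ as $a_j$, and $b_j=1$. Then pull out the existential quantifiers of the named instances $\Phi_j(\bar w,z_{jl})$. This shows that $\A z\,\Phi$ is equivalent to the disjunction, over $c\in\{0,\dots,k\}^J$, of the formulae
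\begin{equation}\label{eqFinal}
\E\bar v\Big(\Gamma_c(\bar w,\bar v)\land\A z\big(z\notin\bar z\to\bigvee_{j\in J_c}\Phi_j(\bar w,z)\big)\Big).
\end{equation}
Here $\bar z=(z_{jl})_{(j,l)\in N_c}$, the tuple $\bar v$ consists of $\bar z$ and a fresh copy $\bar x_{jl}$ of $\bar x_j$ for each $(j,l)\in N_c$, and
\[
\Gamma_c=\mathrm{distinct}(\bar z)\land\bigwedge_{(j,l)\in N_c}\theta_j(\bar w,z_{jl},\bar x_{jl}).
\]

We claim that in \eqref{eqFinal}, each $\Phi_j$ with $j\in J_c$ can be replaced by
\[
\Phi_j'=\E\bar x_j\Big(\alpha_j(\bar w,z,\bar x_j)\land\A y{\in}B_\rho(\bar w\bar v)\big(d(y,\bar wz\bar x_j)>\rho\to\beta_j(y)\big)\Big).
\]
Fix an interpretation and values for $\bar w\bar v$, and let $g=\ext{\Gamma_c}$. The relation $s\sim t:\Leftrightarrow gs=gt$ is compatible with addition and multiplication. Let $j\in J_c$ and $b\notin B_\rho(\bar w\bar v)$. Then $\ext{\beta_j(b)}$ is a factor of each of the $k$ values $\ext{\theta_j(\bar w,z_{jl},\bar x_{jl})}$. So $g$ is a multiple of $\ext{\beta_j(b)}^k$, and therefore $\ext{\beta_j(b)}\sim1$.

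Passing from $\Phi_j$ to $\Phi_j'$ only deletes factors of this kind. Hence the value of the second conjunct in \eqref{eqFinal} stays in its $\sim$-class, and its product with $g$ is unchanged. This proves the claim.

After the replacement, we pull the quantifiers $\E\bar x_j$ out of the disjunction and the implication. The second conjunct then has the form $\A z\E\bar x\,\lambda$ with $\lambda$ local, so step (3) applies to it. The formula $\Gamma_c$ is a conjunction of a test and split formulae. Lemmas~\ref{lemClosure} and~\ref{lemStep1} complete the proof.
\end{proof}

This finishes the proofs of Theorems~\ref{thmMain} and~\ref{thmB}.

\section{Extending Gaifman's Theorem}\label{secStrength}

For sentences, the normal form can be brought very close to that of Gaifman. Sentences of essentially the following shape appear in \cite{BGN23}, over min-max semirings, just before the last step of the proof.

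\begin{corollary}\label{corScattered}
For every $k$, every sentence is equivalent, over all semirings in $\D_k$, to a disjunction of sentences of the form
\[
\E^{2R\text{-sc}}(x_1,\dots,x_n)\Big(\bigwedge_{i\le n}\phi_i^{(2R)}(x_i)\land\A y{\notin}B_R(\bar x)\,\beta^{(R)}(y)\Big).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thmMain} and Proposition~\ref{propStep2}, it suffices to treat a split sentence $\E\bar u\,(\alpha(\bar u)\land\A y{\notin}B_\rho(\bar u)\,\beta(y))$. Apply Lemma~\ref{lemClust} to $\alpha$, with $r\ge\rho$ so large that $\beta$ is $r$-local. Consider the disjunct for $P$ and $j$. Put $R=R_P$, let $x_i$ be the representative of the block $\bar u^i$, and let $\bar v^i$ be the rest of that block. Define the $2R$-local formula
\[
\phi_i(x_i)=\E\bar v^i{\in}B_{R-r}(x_i)\Big(\alpha_{P,j,i}(\bar u^i)\land\A y{\in}B_R(x_i)\big(d(y,\bar u^i)>\rho\to\beta(y)\big)\Big).
\]
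The scattered quantifier and the quantifiers for the $\bar v^i$ together range exactly over the tuples that satisfy $\mathrm{conf}_P$. For these tuples, the balls $B_R(x_i)$ are disjoint and $B_\rho(\bar u^i)\subseteq B_R(x_i)$. So the complement of $B_\rho(\bar u)$ is the disjoint union of the complement of $B_R(\bar x)$ and the sets $B_R(x_i)\setminus B_\rho(\bar u^i)$. The disjunct is thus equivalent to the sentence in the statement.
\end{proof}

Theorem~\ref{thmA} shows that the remaining outside quantifier cannot in general be removed over any semiring in $\D_k$ that is not a lattice semiring.

Our constructions only copy relational literals, rename their variables, or replace them by $\top$ or $\bot$. Everything else that they add consists of equalities, connectives and quantifiers. Since the Boolean semiring is in $\D_1$, we get the following.

\begin{corollary}
In Boolean semantics on finite structures, every formula $\psi$ has a Schwentick--Barthelmann normal form in which, outside of distance formulae, each relation symbol occurs only with polarities that it has in $\psi$.
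\end{corollary}

The corresponding statement for Gaifman normal forms holds for sentences, but not for formulae with free variables \cite[Section 7]{BGN23}.

\section{Conclusion}

The two local normal forms hold side by side in classical logic, but semiring semantics separates them. Gaifman's normal form exists precisely over lattice semirings. The normal form of Schwentick and Barthelmann exists precisely over the dioids that satisfy an identity $s^{k+1}=s^k$, and there it is available for formulae with free variables too. In both cases, unary predicates already detect every failure. In particular, an absorptive semiring admits the second normal form exactly when the powers of its elements stabilise after a uniformly bounded number of steps.

Two questions are not settled here. We have characterised the semirings with alternation-free normal forms only among the naturally ordered ones; the argument for $\Z_p$ in Proposition~\ref{propAdd} uses the shape of basic local sentences. Moreover, both normal forms fail over the tropical and the Viterbi semiring, and it remains to identify natural fragments of first-order logic for which they survive.

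\begin{thebibliography}{99}

\bibitem{BGLS26}
S.~van Bergerem, M.~Grohe, C.~Lenz, and N.~Schweikardt.
A rank-preserving Gaifman normal form for first-order logic on weighted structures.
arXiv:2609.37337, 2026.

\bibitem{BS21}
S.~van Bergerem and N.~Schweikardt.
Learning concepts described by weight aggregation logic.
In \emph{CSL 2021}. arXiv:2009.10574.

\bibitem{BGN23}
C.~Bizi\`ere, E.~Gr\"adel, and M.~Naaf.
Locality theorems in semiring semantics.
In \emph{MFCS 2023}. Section numbers refer to the full version, arXiv:2303.12627.

\bibitem{BDGP26}
S.~Brinke, A.~Dawar, E.~Gr\"adel, and B.~Pago.
Preservation theorems in semiring semantics.
In \emph{ICALP 2026}. arXiv:2605.10829.

\bibitem{BGM24}
S.~Brinke, E.~Gr\"adel, and L.~Mrkonji\'c.
Ehrenfeucht--Fra\"{\i}ss\'e games in semiring semantics.
In \emph{CSL 2024}. arXiv:2308.04910.

\bibitem{Carr26}
J.~Carr.
Locality in residuated lattice structures.
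\emph{Logical Methods in Computer Science} 22(3), 2026. arXiv:2506.16206.

\bibitem{DG07}
M.~Droste and P.~Gastin.
Weighted automata and weighted logics.
\emph{Theoretical Computer Science} 380:69--86, 2007.

\bibitem{DP18}
M.~Droste and E.~Paul.
A Feferman--Vaught decomposition theorem for weighted MSO logic.
In \emph{MFCS 2018}, LIPIcs 117, 76:1--76:15.

\bibitem{Gai82}
H.~Gaifman.
On local and non-local properties.
In \emph{Proceedings of the Herbrand Symposium, Logic Colloquium '81}, 105--135. North-Holland, 1982.

\bibitem{GT17}
E.~Gr\"adel and V.~Tannen.
Semiring provenance for first-order model checking.
arXiv:1712.01980, 2017.

\bibitem{GKT07}
T.~Green, G.~Karvounarakis, and V.~Tannen.
Provenance semirings.
In \emph{PODS 2007}, 31--40.

\bibitem{GW04}
M.~Grohe and S.~W\"ohrle.
An existential locality theorem.
\emph{Annals of Pure and Applied Logic} 129:131--148, 2004.

\bibitem{SB99}
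T.~Schwentick and K.~Barthelmann.
Local normal forms for first-order logic with applications to games and automata.
\emph{Discrete Mathematics and Theoretical Computer Science} 3(3):109--124, 1999.

\end{thebibliography}

\end{document}
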